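\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\ddb}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\scal}{\mathbf{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}

\title{A short proof of the blowup theorem for extremal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Seyyedali-Sz\'ekelyhidi on extremal metrics on blowups along submanifolds of codimension greater than two. It uses a single approximate solution, with no cutoff and no Green's function, and it extends to codimension two.
\end{abstract}
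\maketitle

\section{Introduction}
A K\"ahler metric $\omega$ is extremal, in the sense of Calabi~\cite{Cal}, when its scalar curvature $\scal(\omega)$ has holomorphic gradient. One of the few general ways to produce such metrics is to blow up a known example. For blowups in points this was done by Arezzo-Pacard~\cite{AP1,AP2}, Arezzo-Pacard-Singer~\cite{APS} and Sz\'ekelyhidi~\cite{Sz}, and Seyyedali-Sz\'ekelyhidi~\cite{SS} then treated submanifolds. Our purpose is to give a simpler proof of their theorem.

Let $(M,\omega_M)$ be a compact connected extremal K\"ahler manifold of dimension $n$, and let $S\subset M$ be a compact complex submanifold of codimension $k$ and dimension $m=n-k$. Write $X=\Bl_SM$, and $E$ for the exceptional divisor. We normalize $[E]=2\pi c_1(\mathcal{O}(E))$; any other choice just rescales $\epsilon$ below. A \emph{Killing potential} is a real function with holomorphic gradient. There is a unique Killing potential $\nu_S$ such that
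\[ \int_M \nu_S\,\phi\,\omega_M^n=\int_S\phi\,\omega_M^m\quad\text{for all Killing potentials }\phi. \]
Its Hamiltonian vector field is the value at $S$ of the moment map used in \cite{SS}.

\begin{thm}[Seyyedali-Sz\'ekelyhidi]\label{thm:main}
Let $k>2$. If $\nabla\scal(\omega_M)$ and $\nabla\nu_S$ are tangent to $S$, then for all small $\epsilon>0$ the class $[\omega_M]-\epsilon^2[E]$ on $X$ contains an extremal metric.
\end{thm}

As in \cite{Sz,SS}, we solve the equation up to a finite dimensional obstruction, which has order $\epsilon^{2k-2}$, and then remove the obstruction by moving $S$ in its orbit. In \cite{SS} the model metric is cut off at the radius $\epsilon^{2k/(2k+1)}$, corrected by a Green's function, and estimated on four regions, in order to make the error smaller than the obstruction. Two observations make all of this unnecessary.
\begin{itemize}
\item If the model is not cut off, then after rescaling the error is a smooth function of two parameters, which vanishes when either of them does. This gives the error estimate in one step.
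\item This error is as large as the obstruction, but that does no harm. The obstruction is a flux through small tubes around $S$, and the correction term is not singular enough to contribute to the flux.
\end{itemize}
In the linear theory we also replace the Fourier analysis of \cite{SS} by an energy inequality. Apart from the Burns-Simanca metric and textbook formulas, we need only Schauder theory and the fixed point theorems of Banach and Brouwer. No lemma from \cite{SS} or \cite{Sz} is used.

Several ideas are borrowed. Adding the Burns-Simanca potential of a squared distance to $\omega_M$ is from \cite{SS}, and the rescaling argument for the inverse follows \cite{SS,Book}. Equivariance under a compact group appears in \cite{APS}, and the degree argument along the orbit in \cite{Sz}. Computing an obstruction by pairing with the kernel is common in gluing problems, and the energy argument is the classical one for constant coefficient elliptic systems. Our two parameter family is an elementary version of the manifolds with corners used, for instance, by Najafpour~\cite{Naj}.

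Among later works, Dervan-Sektnan~\cite{DS} simplify the analysis for blowups in points by using the moment map property of the scalar curvature. Boucksom-Jonsson-Trusiani~\cite{BJT} allow any $k\geq2$, by pluripotential theory and the estimates of Chen-Cheng, but they require $S$ to be invariant under a maximal torus, so they do not recover Theorem~\ref{thm:main}. Miao-Yang~\cite{MY} and Sha-Wang~\cite{SW} adapt the cutoff construction of \cite{SS} to all $k\geq2$, in order to approximate scalar curvature on blowups.

In Section~\ref{sec:gluing} we define the approximate solution and reduce Theorem~\ref{thm:main} to a gluing result. Section~\ref{sec:linear} inverts the linearized operator, and Section~\ref{sec:nonlinear} finishes the proof. Section~\ref{sec:two}, which is not needed for Theorem~\ref{thm:main}, extends it to the case $k=2$ left open in \cite{SS}. We do not know an earlier proof of that case in this generality.

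\section{The gluing problem}\label{sec:gluing}
For a K\"ahler metric $\omega$ and real functions $u,f$, write $\Delta=g^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$, $\cD u=\bar\partial\nabla^{1,0}u$ and $V_f=\frac12\nabla f$. We use the following standard facts (see \cite[Chapter 4]{Book}). The linearization of the scalar curvature is $D\scal_\omega(u)=-\Delta^2u-R^{\alpha\bar\beta}u_{\alpha\bar\beta}$, and the operator $\cL=-D\scal_\omega+V_{\scal(\omega)}$ satisfies
\begin{equation}\label{eq:L}
\int\phi\,\cL u\,\omega^n=\mathrm{Re}\int\langle\cD u,\cD\phi\rangle\,\omega^n
\end{equation}
for compactly supported $\phi$. So on $M$ it is self-adjoint, and its kernel consists of the Killing potentials. If $f$ is a Killing potential, then $JV_f$ is a holomorphic Killing field, and the Lie derivative of $\omega$ along $V_f$ is $\ddb f$. If also $JV_f(\Theta)=0$, then $f+V_f(\Theta)$ is a Killing potential for $\omega+\ddb\Theta$.

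\subsection{A family of extremal metrics}
Let $K$ be the compact group of holomorphic isometries of $\omega_M$ preserving $S$. Let $\fh_M$ be the space of $K$-invariant Killing potentials, with the $L^2$ product. Let $\fz_M\subset\fh_M$ consist of those $f$ for which $V_f$ is tangent to $S$, or equivalently $JV_f\in\mathrm{Lie}\,K$. The functions $\scal(\omega_M)$ and $\nu_S$ are $K$-invariant, so our hypothesis is that both lie in $\fz_M$.

Let $\cB$ be the closed unit ball in the orthogonal complement $\fz_M^\perp\subset\fh_M$. For $b\in\cB$ let $\sigma_b$ be the time one flow of $V_b$. It is a biholomorphism commuting with $K$.

\begin{lem}\label{lem:sign}
If $b\in\partial\cB$, then $\int_S\sigma_b^*(b\,\omega_M^m)>0$.
\end{lem}
\begin{proof}
Put $S_t=\sigma_{tb}(S)$. Integration by parts on $S_t$ gives
\[ \frac{d}{dt}\int_{S_t}b\,\omega_M^m=\int_{S_t}\big(V_b(b)+b\,\Delta_{S_t}b\big)\,\omega_M^m=\frac12\int_{S_t}|(\nabla b)^\perp|^2\,\omega_M^m, \]
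where $\perp$ denotes the component normal to $S_t$. This is nonnegative, and it is positive at $t=0$ since $b\notin\fz_M$. Also $\int_Sb\,\omega_M^m=\langle\nu_S,b\rangle=0$, since $\nu_S\in\fz_M$.
\end{proof}

Rather than moving $S$, we keep $X$ fixed and work with the $K$-invariant extremal metrics
\[ \omega=\sigma_b^*\omega_M\in[\omega_M],\qquad b\in\cB. \]
We suppress $b$ from the notation. All constants and error terms below are uniform in $b$ and in small $\epsilon$. The $K$-invariant Killing potentials of $\omega$ form the space $\fh=\sigma_b^*\fh_M$, and we write $|f|$ for the $L^2(\omega)$ norm on it. The subspace $\fz=\sigma_b^*\fz_M$ contains $s=\scal(\omega)$. From now on $V_f$ is computed using $\omega$. As $\sigma_b$ commutes with $K$, we still have $JV_f\in\mathrm{Lie}\,K$ for $f\in\fz$. In particular such a $V_f$ is tangent to $S$ and lifts to $X$. We denote the orthogonal projection $\fh\to\fz$ by $f\mapsto\bar f$.

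\subsection{The approximate solution}
The Burns-Simanca metric~\cite{LeB,Sim} (see also \cite[Section 8.1.2]{Book}) is a scalar flat K\"ahler metric $\ddb\big(|z|^2+\psi(|z|^2)\big)$ on $Y=\Bl_0\C^k$. Here $\psi(t)-\log t$ is smooth on $[0,\infty)$, and
\begin{equation}\label{eq:psi}
\psi(t)=t^{2-k}\theta(1/t),\quad\text{with $\theta$ smooth on $[0,\infty)$ and $\theta(0)\neq0$.}
\end{equation}
To see \eqref{eq:psi}, recall that $x=t(1+\psi')$ solves $tx'=x-(k-1)x^{2-k}+(k-2)x^{1-k}$. So $y=1+\psi'$, as a function of $q=1/t$, solves the regular equation
\[ dy/dq=(k-1)y^{2-k}q^{k-2}-(k-2)y^{1-k}q^{k-1},\qquad y(0)=1. \]
Thus $q^{1-k}\psi'$ is smooth in $q$ with value $1$ at $q=0$, and \eqref{eq:psi} follows by integration.

Call holomorphic coordinates $\zeta=(z,w)\in\C^k\times\C^m$ \emph{adapted} if $S=\{z=0\}$. We choose a smooth $K$-invariant function $\rho$ on $M$, positive away from $S$, which in adapted coordinates has the form
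\[ \rho=\sum H_{i\bar j}(\zeta)z_i\bar z_j. \]
Here $H$ is a smooth Hermitian matrix, equal along $S$ to the metric that $\omega$ induces on the normal bundle. This condition does not depend on the coordinates, since any others have $z'=A(\zeta)z$. So we can construct $\rho$, smoothly in $b$, by patching local choices with a partition of unity and averaging over $K$. On $X$, the function $\rho$ is the squared norm of the defining section of $\mathcal{O}(E)$ for a smooth Hermitian metric.

On $M\setminus S=X\setminus E$ we define
\[ \Phi_\epsilon=\epsilon^2\psi(\rho/\epsilon^2),\qquad\omega_\epsilon=\omega+\ddb\Phi_\epsilon,\qquad\tau=(\rho+\epsilon^2)^{1/2}. \]
Since $\Phi_\epsilon-\epsilon^2\log\rho$ is smooth on $X$, the form $\omega_\epsilon$ extends smoothly to $X$ and represents $[\omega_M]-\epsilon^2[E]$. For $f\in\fz$ the function $V_f(\Phi_\epsilon)$ also extends smoothly, because the real holomorphic field $V_f$ is tangent to $E$.

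\begin{prop}\label{prop:approx}
For small $\epsilon$ the form $\omega_\epsilon$ is K\"ahler, and the Hermitian metric $\hat g=\tau^{-2}\omega_\epsilon$ has uniformly bounded geometry. Put $\cE=\scal(\omega_\epsilon)-s-V_s(\Phi_\epsilon)$. Then for $l\geq0$ and $f\in\fz$ we have, with respect to $\hat g$,
\[ |\nabla^l\cE|\leq C_l\epsilon^{2k-2}\tau^{1-2k},\qquad|\nabla^l(V_f\Phi_\epsilon)|\leq C_l\epsilon^{2k-2}\tau^{3-2k}|f|. \]
\end{prop}
\begin{proof}
At each $p\in S$ take adapted coordinates centered at $p$ in which $\omega$ is Euclidean at $p$, so that $H(0)$ is the identity. They can be obtained from a fixed finite atlas by affine changes, so all bounds are uniform in $p$. Precomposing with $\zeta\mapsto\lambda\zeta$ gives the \emph{dilated chart}, defined on a region $|\zeta|<C^{-1}\lambda^{-1}$ in $Z=Y\times\C^m$. Put $a=\epsilon/\lambda$. In this chart
\begin{align*}
\lambda^{-2}\rho&=\rho_\lambda:=\textstyle\sum H_{i\bar j}(\lambda\zeta)z_i\bar z_j,\qquad
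\lambda^{-2}\Phi_\epsilon=\Phi_{\lambda,a}:=a^2\psi(\rho_\lambda/a^2),\\
\lambda^{-2}\omega_\epsilon&=\Omega_{\lambda,a}:=\sqrt{-1}\textstyle\sum g_{\alpha\bar\beta}(\lambda\zeta)\,d\zeta_\alpha\wedge d\bar\zeta_\beta+\ddb\Phi_{\lambda,a},
\end{align*}
and $\lambda V_f=V_f^\lambda$, the field whose coefficients are those of $V_f$ evaluated at $\lambda\zeta$.

We now regard $\lambda,a\geq0$ as independent parameters. The form $\Omega_{\lambda,a}$, the field $V_f^\lambda$ and the function $V_f^\lambda\Phi_{\lambda,a}$ are jointly smooth in $(\zeta,\lambda,a)$ wherever $(z,a)\neq(0,0)$. For $a>0$ this holds for the same reasons as on $X$, and for $z\neq0$ it holds because
\begin{equation}\label{eq:small}
\Phi_{\lambda,a}=a^{2k-2}\rho_\lambda^{2-k}\theta(a^2/\rho_\lambda).
\end{equation}
Moreover $\Omega_{0,a}$ is a scalar flat K\"ahler metric. It is the product of a rescaled Burns-Simanca metric with $\C^m$ if $a>0$, and it is Euclidean if $a=0$.

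Given $x\in X$ with $\tau(x)$ small, take $\lambda=\tau(x)$ and let $p$ be a nearest point of $S$. We call this the dilated chart \emph{at $x$}. In it $|\zeta(x)|\leq C$ and $\rho_\lambda(x)+a^2=1$. So $(x,a)$ lies in a fixed compact subset of $Z\times[0,1]$ on which $(z,a)\neq(0,0)$. By compactness there is a $\lambda_0>0$ such that for $\lambda\leq\lambda_0$, on a ball of fixed size about $x$, both $\Omega_{\lambda,a}$ and $\hat g=\Omega_{\lambda,a}/(\rho_\lambda+a^2)$ are uniformly positive with bounded derivatives. On this ball
\[ \lambda^2\cE=\scal(\Omega_{\lambda,a})-\lambda^2s(\lambda\zeta)-\lambda^3V_s^\lambda\Phi_{\lambda,a}. \]
The right side is smooth in $(\zeta,\lambda,a)$ and vanishes at $\lambda=0$. It is also divisible by $a^{2k-2}$, by \eqref{eq:small} and the identity $\scal(\Omega_{\lambda,0})=\lambda^2s(\lambda\zeta)$. Hence it is $O(\lambda a^{2k-2})$ with all its $\zeta$-derivatives, which is the first estimate. Likewise $V_f\Phi_\epsilon=\lambda V_f^\lambda\Phi_{\lambda,a}=O(\lambda a^{2k-2}|f|)$, which is the second.

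Where $\tau\geq\lambda_0$, all the claims follow from $\Phi_\epsilon=O(\epsilon^{2k-2})$, which holds there with all derivatives.
\end{proof}

\subsection{The gluing result}
The following will be proved in Sections~\ref{sec:linear} and~\ref{sec:nonlinear}.

\begin{prop}\label{prop:gluing}
For small $\epsilon$ and all $b\in\cB$ there are $u\in C^\infty(X)^K$ and $f\in\fh$, continuous in $b$, such that $\omega_\epsilon+\ddb u$ is K\"ahler and
\begin{equation}\label{eq:main}
\scal(\omega_\epsilon+\ddb u)=s+f+V_{s+\bar f}(\Phi_\epsilon+u).
\end{equation}
Moreover there is a constant $c=c(n,k)\neq0$ such that, as $\epsilon\to0$,
\begin{equation}\label{eq:obstruction}
\epsilon^{2-2k}\int_Mf\phi\,\omega^n=c\int_S\phi\,\omega^m+o(1)|\phi|\qquad\text{for }\phi\in\fh.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F(b)$ be the component of $(\sigma_b^{-1})^*f$ in $\fz_M^\perp$. Taking $\phi=\sigma_b^*b$ in \eqref{eq:obstruction} and using Lemma~\ref{lem:sign}, we find that $c\langle F(b),b\rangle>0$ on $\partial\cB$ once $\epsilon$ is small. By Brouwer's theorem $F(b)=0$ for some $b\in\cB$ (this is trivial if $\fz_M^\perp=0$). For this $b$ we have $f=\bar f\in\fz$, and $\Phi_\epsilon+u$ is invariant under $JV_{s+f}$. So the right side of \eqref{eq:main} is a Killing potential for $\omega_\epsilon+\ddb u$ on $X\setminus E$, and by continuity on $X$. This metric is therefore extremal.
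\end{proof}

\section{The linearized problem}\label{sec:linear}
Let $\Pi$ be the $L^2(M,\omega)$ projection onto $\fh$. We will solve \eqref{eq:main} with $f=\Pi u$, so that $u$ is the only unknown. The relevant linear operator is
\[ Lu=-D\scal_{\omega_\epsilon}(u)+V_s(u)+\Pi u. \]

\subsection{Weighted spaces}
Fix $\gamma\in(0,1)$, and for $\delta\in\mathbf{R}$ let
\[ \Vert u\Vert_{l,\delta}=\Vert\tau^{-\delta}u\Vert_{C^{l,\gamma}(X,\hat g)}. \]
Equivalently, we take the supremum over $x$ of $\tau(x)^{-\delta}$ times the $C^{l,\gamma}$ norm on a ball of fixed size in the dilated chart at $x$, using ordinary charts where $\tau>\lambda_0$. From now on
\[ \delta=\tfrac92-2k,\quad\text{so that}\quad4-2k<\delta<5-2k\quad\text{and}\quad\delta<2-k<0. \]
Since $\tau$ is bounded, Proposition~\ref{prop:approx} and its proof give, for $f\in\fz$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
\Vert\cE\Vert_{0,\delta-4}\leq C\epsilon^{2k-2},\qquad\Vert V_f\Phi_\epsilon\Vert_{0,\delta-4}\leq C\epsilon^{2k-2}|f|,\\
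\Vert V_fu\Vert_{0,\delta-4}\leq C|f|\,\Vert u\Vert_{4,\delta}.
\end{gathered}
\end{equation}
Since $\tau^\delta\leq\rho^{\delta/2}$ and $\rho^{\delta/2}$ is integrable on $M$, we also have
\begin{equation}\label{eq:Pi}
\Vert\Pi u\Vert_{0,\delta-4}\leq C|\Pi u|\leq C'\sup\tau^{-\delta}|u|.
\end{equation}
In a dilated chart
\begin{equation}\label{eq:scaledL}
\lambda^4L=-D\scal_{\Omega_{\lambda,a}}+\lambda^3V_s^\lambda+\lambda^4\Pi,
\end{equation}
so the local Schauder estimates and \eqref{eq:Pi} give
\begin{equation}\label{eq:Schauder}
\Vert u\Vert_{4,\delta}\leq C\big(\Vert Lu\Vert_{0,\delta-4}+\sup\tau^{-\delta}|u|\big).
\end{equation}

\subsection{Bounding the inverse}

\begin{prop}\label{prop:inverse}
For small $\epsilon$ the operator $L:C^{4,\gamma}(X)^K\to C^{0,\gamma}(X)^K$ is invertible, and $\Vert u\Vert_{4,\delta}\leq C\Vert Lu\Vert_{0,\delta-4}$.
\end{prop}

The proof rests on two lemmas. The first will also compute the obstruction.

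\begin{lem}\label{lem:flux}
Let $v\in C^4(M\setminus S)$ satisfy $v=\kappa\rho^{2-k}+O(\rho^{\delta/2})$ for a constant $\kappa$. Suppose that $\cL v=h$ on $M\setminus S$, where $h\in C^\infty(M)$. Then for $\phi\in C^\infty(M)$
\[ \int_Mv\,\cL\phi\,\omega^n=\int_Mh\phi\,\omega^n+c_0\kappa\int_S\phi\,\omega^m, \]
where $c_0=c_0(n,k)\neq0$. In particular, if $\kappa=0$ then $v$ extends smoothly to $M$. The same holds for $\{z=0\}$ in Euclidean $\C^n$, with $\rho=|z|^2$ and $\phi$ compactly supported.
\end{lem}
\begin{proof}
Let $\chi_r=\chi(\rho/r^2)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[4,\infty)$. Then $\int v\,\cL(\chi_r\phi)\,\omega^n=\int h\chi_r\phi\,\omega^n$, and
\[ \cL(\chi_r\phi)=\chi_r\cL\phi+\phi\,\Delta^2\chi_r+O(r^{-3}). \]
The last two terms are supported in the shell $r^2\leq\rho\leq4r^2$, which has volume $O(r^{2k})$. When we integrate against $v$, the term $O(r^{-3})$ contributes $O(r)$, and replacing $v$ by $\kappa\rho^{2-k}$ in the middle term costs $O(r^{\delta-4+2k})=O(r^{1/2})$. Now integrate first over the normal discs of $S$. In charts dilated by $r$ these converge to $\{w=0\}$, so as $r\to0$
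\[ \int_M\rho^{2-k}\phi\,\Delta^2\chi_r\,\omega^n\longrightarrow C_{n,k}\int_{\C^k}|z|^{4-2k}\Delta^2\big(\chi(|z|^2)\big)\cdot\int_S\phi\,\omega^m, \]
with $C_{n,k}>0$. The integral over $\C^k$ is nonzero, because $|z|^{4-2k}$ is a nonzero multiple of the fundamental solution of $\Delta^2$, and $\chi(|z|^2)-1$ is a test function equal to $-1$ at the origin. This proves the formula. If $\kappa=0$, then $v$ is a distributional solution on $M$, and so it is smooth.
\end{proof}

\begin{lem}\label{lem:Liouville}
Give $Z=Y\times\C^m$ the metric $\Omega_{0,a}$, with $a>0$. If $\cL v=0$ and $|\nabla^jv|\leq C(1+|z|)^{\delta-j}$ for $j=0,1$, then $v=0$.
\end{lem}
\begin{proof}
For $R\geq1$ let $B_R=\{|\zeta|\leq R\}$ and $A_R=B_{2R}\setminus B_R$. Let $\chi$ be a fixed cutoff function of $|\zeta|^2/R^2$, equal to $1$ on $B_R$ and supported in $B_{2R}$. Then $|\nabla^j\chi|\leq CR^{-j}$ for $j\leq2$. For any solution of $\cL v=0$, write
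\[ \cD(\chi^4v)=\chi^4\cD v+\chi^2e,\qquad\cD(\chi^2v)=\chi^2\cD v+e'. \]
The terms $e,e'$ are supported in $A_R$ and bounded by $C(R^{-1}|\nabla v|+R^{-2}|v|)$. By \eqref{eq:L} with $\phi=\chi^4v$,
\begin{equation}\label{eq:hole}
\Vert\chi^2\cD v\Vert_{L^2}^2\leq\Vert\chi^2\cD v\Vert_{L^2(A_R)}\Vert e\Vert_{L^2},
\end{equation}
and hence
\begin{equation}\label{eq:energy}
\int|\cD(\chi^2v)|^2\leq C\int_{A_R}\big(R^{-2}|\nabla v|^2+R^{-4}v^2\big).
\end{equation}

The fields $\partial/\partial\bar w_j$ are parallel, so for compactly supported $\phi$ integration by parts gives
\[ \int|\partial\phi_{\bar w_j}|^2=\int|\bar\partial\phi_{\bar w_j}|^2\leq\int|\cD\phi|^2. \]
Apply this to $\phi=\chi^2v$, and put $I_R(v)=\int_{B_R}(|\nabla v|^2+R^{-2}v^2)$. If $v'$ is the derivative of $v$ in any real coordinate direction of $\C^m$, then \eqref{eq:energy} yields
\[ I_R(v')\leq CR^{-2}I_{2R}(v). \]
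As $v'$ is again a solution, we can iterate. Our $v$ has $I_R(v)\leq CR^{2n}$, so its $w$-derivatives of order $n+1$ have $I_R\to0$ as $R\to\infty$, and they are constant. Thus $v$ is a polynomial in $w$. Being bounded, it is independent of $w$.

Now use \eqref{eq:energy} on $Y$ itself. The right side is $O(R^{2\delta-4+2k})$, which tends to zero since $\delta<2-k$. So $\nabla^{1,0}v$ is a holomorphic vector field on $\C^k\setminus\{0\}$ that decays at infinity. It vanishes by the theorems of Hartogs and Liouville, and therefore $v=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse}]
The operator $L$ is a compact perturbation of the invertible operator $\Delta^2+1$, so it is enough to prove the estimate. If it fails, there are $\epsilon_j\to0$, $b_j\to b$ and invariant $u_j$ with $\Vert u_j\Vert_{4,\delta}=1$ and $\Vert Lu_j\Vert_{0,\delta-4}\to0$. By \eqref{eq:Schauder} there are points $x_j$ at which $\tau^{-\delta}|u_j|$ is bounded away from zero. Put $\lambda_j=\tau(x_j)$. We pass to subsequences freely.

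Suppose that $\lambda_j$ is bounded away from zero. Then $u_j$ converges in $C^4_{loc}(M\setminus S)$ to an invariant function $v\neq0$ with $|v|\leq C\rho^{\delta/2}$. By dominated convergence $\Pi u_j\to\Pi v$, so $\cL v+\Pi v=0$. By Lemma~\ref{lem:flux}, $v$ is smooth on $M$. Pairing the equation with $v$ gives $\cD v=0$ and $\Pi v=0$. So $v$ lies in $\fh$ and is orthogonal to $\fh$, a contradiction.

Suppose that $\lambda_j\to0$ and $\epsilon_j/\lambda_j\to a\in[0,1]$. In the dilated charts at $x_j$, the functions $\lambda_j^{-\delta}u_j$ converge locally in $C^4$ to some $v\neq0$, which is defined on $Z$ if $a>0$ and on $\{z\neq0\}$ if $a=0$. It satisfies $|\nabla^lv|\leq C(|z|+a)^{\delta-l}$ for $l\leq4$. By \eqref{eq:Pi} and \eqref{eq:scaledL}, it solves $\cL v=0$ for the metric $\Omega_{0,a}$. If $a>0$, this contradicts Lemma~\ref{lem:Liouville}. If $a=0$, then $v$ is biharmonic on all of $\C^n$ by Lemma~\ref{lem:flux}. The interior estimate then gives
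\[ |v(\zeta)|\leq CR^{-2n}\int_{B_R(\zeta)}|v|\leq C'R^\delta \]
for every $R$, so $v=0$, which is again a contradiction.
\end{proof}

\section{The nonlinear equation}\label{sec:nonlinear}
We can now prove Proposition~\ref{prop:gluing}.

\subsection{Solving the equation}
With $f=\Pi u$, Equation~\eqref{eq:main} reads $N(u)=0$, where
\[ N(u)=s+\Pi u+V_{s+\overline{\Pi u}}(\Phi_\epsilon+u)-\scal(\omega_\epsilon+\ddb u). \]
We have $N(0)=-\cE$, so $\Vert L^{-1}N(0)\Vert_{4,\delta}\leq C_0\epsilon^{2k-2}$ by \eqref{eq:bounds} and Proposition~\ref{prop:inverse}. Let $\mathcal{U}$ be the ball $\Vert u\Vert_{4,\delta}\leq2C_0\epsilon^{2k-2}$ in $C^{4,\gamma}(X)^K$. For $u\in\mathcal{U}$, in the dilated chart at any point, the rescaled potential $\lambda^{-2}u$ has $C^{4,\gamma}$ norm at most
\[ C\lambda^{\delta-2}\epsilon^{2k-2}\leq C\epsilon^{1/2}, \]
since $\lambda\geq\epsilon$. So $\omega_\epsilon+\ddb u$ is positive, and the coefficients of the rescaled operator $D\scal$ change by $O(\epsilon^{1/2})$ in $C^{0,\gamma}$. Now
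\[ (DN_u-L)\dot u=V_{\overline{\Pi\dot u}}(\Phi_\epsilon+u)+V_{\overline{\Pi u}}(\dot u)-\big(D\scal_{\omega_\epsilon+\ddb u}-D\scal_{\omega_\epsilon}\big)\dot u, \]
and so \eqref{eq:bounds} and \eqref{eq:Pi} give
\[ \Vert(DN_u-L)\dot u\Vert_{0,\delta-4}\leq C\epsilon^{1/2}\Vert\dot u\Vert_{4,\delta}. \]
For small $\epsilon$, the map $u\mapsto u-L^{-1}N(u)$ therefore has Lipschitz constant at most $\frac12$ on $\mathcal{U}$, and it maps $\mathcal{U}$ to itself. Its fixed point solves \eqref{eq:main}, and is smooth by elliptic regularity. For fixed $\epsilon$ the iterates starting at $0$ are continuous in $b$ and converge uniformly in $b$. So $u$ and $f$ are continuous in $b$.

\subsection{The obstruction}
It is enough to verify \eqref{eq:obstruction} along a subsequence of any given sequence $\epsilon_j\to0$, $b_j\to b$. Since $u\in\mathcal{U}$, we may assume by \eqref{eq:psi} and \eqref{eq:Pi} that $\epsilon^{2-2k}f\to f_0\in\fh$ and
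\[ \epsilon^{2-2k}(\Phi_\epsilon+u)\to v=\theta(0)\rho^{2-k}+O(\rho^{\delta/2})\quad\text{in }C^4_{loc}(M\setminus S). \]
On a compact subset of $M\setminus S$, expanding \eqref{eq:main} about $\omega$ gives
\[ -\cL(\Phi_\epsilon+u)=f+O(\epsilon^{4k-4}), \]
and so $\cL v=-f_0$. Any $\phi\in\fh$ has $\cL\phi=0$, so Lemma~\ref{lem:flux} gives
\[ \int_Mf_0\phi\,\omega^n=c_0\theta(0)\int_S\phi\,\omega^m. \]
This is \eqref{eq:obstruction}, with $c=c_0\theta(0)$. The proofs of Proposition~\ref{prop:gluing} and Theorem~\ref{thm:main} are complete.

\section{Codimension two}\label{sec:two}

\begin{thm}
Theorem~\ref{thm:main} also holds when $k=2$.
\end{thm}
\begin{proof}
Now $\psi(t)=\log t$, and we take $\Phi_\epsilon=\epsilon^2\log\rho$. Up to a constant, \eqref{eq:small} becomes $\Phi_{\lambda,a}=a^2\log\rho_\lambda$, and Section~\ref{sec:gluing} is otherwise unchanged. We keep $\delta=\frac92-2k=\frac12$, but we replace $\Vert u\Vert_{4,\delta}$ by
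\[ \Vert u\Vert'=\Vert du\Vert_{3,\delta}+|\Pi u|, \]
where $du$ is measured using $\hat g$. A path leaving $E$ radially has bounded $\hat g$-length in each dyadic range of $\tau$. Since $\delta>0$ and $\Pi u$ has the same mean as $u$, it follows that $\sup|u|\leq C\Vert u\Vert'$. The operator $N$ involves only $\Pi u$ and the derivatives of $u$. So Section~\ref{sec:nonlinear} applies, with $\log\rho$ in place of $\theta(0)\rho^{2-k}$, once the three results of Section~\ref{sec:linear} are adapted as follows.

(i) \emph{Lemma~\ref{lem:flux} holds for $v=\kappa\log\rho+v_0$ with $|\nabla v_0|\leq C\rho^{-1/4}$.} Here $v_0$ is locally bounded, so the term $O(r^{-3})$ contributes $O(r|\log r|)$. Up to an error of the same size, the middle term equals $-\frac12\int\phi\,\nabla v\cdot\nabla\Delta\chi_r\,\omega^n$. In this integral $v_0$ contributes $O(r^{1/2})$. The contribution of $\log\rho$ tends to a nonzero multiple of $\int_S\phi\,\omega^m$ as before, since $\log|z|$ is a nonzero multiple of the fundamental solution of $\Delta^2$ on $\C^2$.

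(ii) \emph{If $\cL v=0$ on $Z$ and $|\nabla^jv|\leq C(1+|z|)^{1/2-j}$ for $1\leq j\leq4$, then $v$ is constant.} As in Lemma~\ref{lem:Liouville}, $v$ is a polynomial in $w$. Its first $w$-derivatives are bounded, so they do not depend on $w$. They are then constant, because $\nabla v$ is bounded, and they vanish, because $\nabla v$ decays in $z$. So $v$ is a function on $Y$.

Cut $v$ off near the exceptional curve to get a function $\tilde v$ on $\C^2$. The metric is Euclidean up to $O(|z|^{-2})$, with corresponding bounds on derivatives, so the Euclidean bilaplacian $h$ of $\tilde v$ is $O(|z|^{-11/2})$. Then $\nabla\tilde v$ is a constant multiple of $(\nabla\log|z|)*h$, since the difference is biharmonic and decays. Hence $|\nabla v|=O(|z|^{-1})$. Apply \eqref{eq:hole} to $v$ minus its mean over $A_R$, for which $\Vert e\Vert_{L^2}\leq C$. This shows first that $\cD v\in L^2$, and then, letting $R\to\infty$, that $\cD v=0$. As before, $\nabla v=0$.

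(iii) \emph{Proposition~\ref{prop:inverse} holds for the norm $\Vert u\Vert'$.} The Schauder estimates for $u-u(x)$ near each $x$ give
\[ \Vert u\Vert'\leq C\big(\Vert Lu\Vert_{0,\delta-4}+|\Pi u|+\sup\tau^{-\delta}|du|_{\hat g}\big). \]
Suppose that $\Vert u_j\Vert'=1$ and $\Vert Lu_j\Vert_{0,\delta-4}\to0$. By (i), the limit of $u_j$ on $M\setminus S$ vanishes as before. So $\Pi u_j\to0$, and $\tau^{-\delta}|du_j|_{\hat g}$ is bounded away from zero at points $x_j$ with $\lambda_j=\tau(x_j)\to0$. In the dilated charts, a subsequence of $\lambda_j^{-\delta}(u_j-u_j(x_j))$ converges to a nonconstant solution $v$ for some $\Omega_{0,a}$. If $a>0$, this contradicts (ii). If $a=0$, then $v$ is biharmonic on $\C^n$ by (i), and the interior estimate applied to $\nabla v=O(|z|^{-1/2})$ gives $\nabla v=0$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP1} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds}, Acta Math. 196 (2006), 179--228.
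\bibitem{AP2} C. Arezzo and F. Pacard, \emph{Blowing up K\"ahler manifolds with constant scalar curvature II}, Ann. of Math. 170 (2009), 685--738.
\bibitem{APS} C. Arezzo, F. Pacard and M. Singer, \emph{Extremal metrics on blowups}, Duke Math. J. 157 (2011), 1--51.
\bibitem{BJT} S. Boucksom, M. Jonsson and A. Trusiani, \emph{Weighted extremal K\"ahler metrics on resolutions of singularities}, arXiv:2412.06096.
\bibitem{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982, 259--290.
\bibitem{DS} R. Dervan and L. M. Sektnan, \emph{Extremal K\"ahler metrics on blowups}, arXiv:2110.13579.
\bibitem{LeB} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988), 591--596.
\bibitem{MY} Z. Miao and B. Yang, \emph{Scalar curvature of blow-ups of compact K\"ahler manifolds along complex submanifolds}, arXiv:2608.22410.
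\bibitem{Naj} M. Najafpour, \emph{Constant scalar curvature K\"ahler metrics on resolutions of an orbifold singularity of depth 1}, arXiv:2411.02823.
\bibitem{SS} R. Seyyedali and G. Sz\'ekelyhidi, \emph{Extremal metrics on blowups along submanifolds}, J. Differential Geom. 114 (2020), 171--192; arXiv:1610.06865.
\bibitem{SW} Z. Sha and J. Wang, \emph{Scalar curvature on K\"ahler blow-ups and systolic inequalities}, arXiv:2608.27433.
\bibitem{Sim} S. R. Simanca, \emph{K\"ahler metrics of constant scalar curvature on bundles over $\mathbf{CP}_{n-1}$}, Math. Ann. 291 (1991), 239--246.
\bibitem{Sz} G. Sz\'ekelyhidi, \emph{On blowing up extremal K\"ahler manifolds}, Duke Math. J. 161 (2012), 1411--1453.
\bibitem{Book} G. Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Graduate Studies in Mathematics 152, Amer. Math. Soc., 2014.
\end{thebibliography}

\end{document}
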